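# A Provably Efficient Variational Quantum Eigensolver for Weakly Repulsive SU(*N*) Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational quantum eigensolver reproduces the persistent current of SU($N$) Hubbard rings with a few sites, but its cost on large rings has been unknown. Here we prove that a number-preserving eigensolver finds the ground-state energy of the extended SU($N$) Hubbard ring with $L$ sites to accuracy $\varepsilon$ using $O(L^{4+\kappa}\varepsilon^{-\kappa})$ layers, for any $\kappa>0$. Its classical optimization is an eigenvalue problem of dimension at most $2^N$. The result holds for every fixed $N\ge2$, every flux and every filling away from the empty, half-filled and full band, provided the repulsion is below a threshold independent of $L$. It rests on a stability theorem for the low-lying spectrum at the scale $1/L$. That theorem also proves that for $N\geq3$ the chain with one fermion per site has no Mott gap at weak repulsion.

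## 1. Introduction

Variational quantum algorithms train a parameterized circuit with the help of a classical computer. For the variational quantum eigensolver (VQE) [1] to be scalable, the circuit depth, the number of measurements and the cost of training must all grow polynomially with the system size. Such guarantees are rare for interacting fermions.

The SU($N$) Hubbard model describes alkaline-earth-like atoms in optical lattices. On a ring pierced by a flux, its persistent current distinguishes metallic from insulating behavior. Consiglio *et al.* [2] introduced a number-preserving VQE for this current and tested it numerically on rings of up to five sites. They observed that the required depth grows with $N$ and that finite sampling hampers the optimization. They counted the gates in one layer, but did not bound the number of layers or of optimization steps.

The rigorous algorithms known to us do not cover this problem. Gapped chains [3] and weak perturbations of gapped free fermions [4] are tractable, but a metallic ring is gapless. Recent work based on Lee–Yang theorems and related positivity properties handles certain spinless chains [5], attractive Hubbard models, and repulsive two-component Hubbard models at half filling on bipartite graphs [6]. It does not reach the doped repulsive model or the repulsive SU($N\ge3$) model.

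The physics at weak coupling has itself been debated. For $N\ge3$ and one fermion per site, Assaraf *et al.* [7] predicted a Mott transition at $U_c>0$. Later numerical work argued for a vanishing or very small $U_c$ [8], and then again for $U_c>0$ [9]. The closest rigorous results are those of Mastropietro and of Benfatto, Falco and Mastropietro [10], who constructed the infinite-volume correlation functions for $N=2$. An eigensolver needs information of another kind, namely individual levels of a finite ring at fixed particle numbers and arbitrary flux.

In this paper we obtain that information for all $N$. The interaction has norm of order $L$ and the level spacing is of order $1/L$, yet at weak repulsion the lowest levels move, up to a common shift, by only a small fraction of their spacing. From this we derive a VQE with polynomial cost.

## 2. SU(*N*) Fermion-to-Qubit Mapping and Ansatz

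We use the model of Ref. [2] with unit hopping:

$$
H(\phi)=-\sum_{j,s}\left(e^{2\pi i\phi/L}c^\dagger_{j,s}c_{j+1,s}+\text{h.c.}\right)+U\sum_{j}\sum_{s<s'}n_{j,s}n_{j,s'}+V\sum_j n_jn_{j+1}. \tag{1}
$$

Here $j\in\mathbb Z_L$ is a site, $s$ is one of $N\ge2$ colors, and $n_j=\sum_sn_{j,s}$. The number $N_s$ of fermions of each color is conserved, and $N_s=M$ unless stated otherwise. The levels in a sector are $E_0\le E_1\le\cdots$, and $E_n^0$ denotes their values at $U=V=0$. The persistent current is the ground-state expectation $I(\phi)=-\langle\partial_\phi H\rangle$.

Set

$$p=\pi M/L,\qquad v=2\sin p,\qquad u=U+V.$$

Fix $\eta\in(0,1)$. We call the parameters *admissible* if

$$
|\sin 2p|\ge\eta,\qquad U,V\ge0,\qquad U+2V\cos2p\ge\eta u. \tag{2}
$$

The last condition says that backscattering is repulsive, as in Ref. [10]. It is automatic for $V=0$, and also for $V\le U/4$ if $\eta\le2/5$. Throughout, constants may depend on $N$ and $\eta$, but not on $L$, $M$, $\phi$, $U$ or $V$.

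We map the fermions to $NL$ qubits with the color-by-color Jordan–Wigner transformation [2]. In a fixed sector, the string on the closing bond reduces to a sign. We split $H=H_1+H_2+H_3+H_4$ into three sets of hopping terms on disjoint bonds and the diagonal interaction. One *layer* is a product $\prod_{r=1}^4e^{-it_rH_r}$. It consists of $O(L)$ parameterized $i$SWAP, controlled-$R_z$ and $R_z$ gates.

Let $\tilde\phi\in[-\frac12,\frac12]$ equal $\phi-(M-1)/2$ modulo one. Free levels cross at $|\tilde\phi|=\frac12$, so near that point we keep several input states:

$$
n_\phi=\begin{cases}1,&|\tilde\phi|\le\frac12-\frac1{4N},\\ 2^N,&\text{otherwise.}\end{cases}
$$

In the first case the input is the Fermi sea. In the second, each color fills its $M-1$ lowest orbitals and places its last fermion in one of the next two. Calling these Slater determinants $|\alpha\rangle$, the ansatz is

$$
|\Psi(x)\rangle=\mathcal W\sum_{\alpha=1}^{n_\phi}x_\alpha|\alpha\rangle,\qquad \|x\|=1, \tag{3}
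$$

where $\mathcal W$ is a product of layers. This combines the Hamiltonian variational ansatz [11] with a subspace diagonalization [12]. The angles in $\mathcal W$ are computed in advance, and only $x$ is trained.

## 3. Results

The central result concerns the spectrum.

**Theorem 1.** *For every integer $n_0\geq0$ and every $\delta>0$ there are $u_0>0$ and $L_0$ with the following property. For admissible parameters with $u\le u_0$ and $L\ge L_0$, there are real numbers $e$ and $\mu'$ such that*

$$
\Big|E_n(\phi)-E_n^0(\phi)-Le-\mu'\sum_sN_s\Big|\le\frac{\delta}{L} \tag{4}
$$

*for all $\phi$, all $n\le n_0$ and all sectors with $|N_s-M|\le n_0$.*

The threshold $u_0$ does not depend on $L$. Ordinary perturbation theory would give (4) only for $u\lesssim L^{-2}$.

**Corollary 2.** *For every $\delta>0$ there are $u_0>0$ and $L_0$ such that the following hold for admissible parameters with $u\le u_0$ and $L\ge L_0$.*

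*(a) For all $\phi$,*

$$\Big|E_0(\phi)-E_0\big(\tfrac{M-1}{2}\big)-\frac{2\pi Nv}{L}\tilde\phi^2\Big|\le\frac\delta L.$$

*For $|\tilde\phi|\le\frac12-\delta$, the current obeys $|I(\phi)+4\pi Nv\tilde\phi/L|\le\delta/L$.*

*(b) For all $\phi$, we have $E_{n_\phi}-E_{n_\phi-1}\ge\pi v/(2NL)$ and $E_{n_\phi}-E_0\le C/L$.*

*(c) If $\mathcal E(N_p)$ is the lowest energy with $N_p$ fermions in total, then*

$$|\mathcal E(NM+1)+\mathcal E(NM-1)-2\mathcal E(NM)|\le C/L.$$

One fermion per site corresponds to $p=\pi/N$, which is admissible for $N\ge3$. At weak repulsion the charge gap therefore vanishes as $L\to\infty$, and the current is a sawtooth of amplitude $\sim1/L$. Any Mott transition must occur at $U_c>0$, as predicted in Ref. [7].

Part (b) gives the guarantee for the eigensolver.

**Theorem 3.** *There are $u_0>0$ and $L_0$, depending only on $N$ and $\eta$, such that the following holds for admissible parameters with $u\le u_0$ and $L\ge L_0$. For every $\phi$, $\varepsilon\in(0,1)$ and fixed $\kappa>0$, there is an explicit $\mathcal W$ with*

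$$O(L^{4+\kappa}\varepsilon^{-\kappa})$$

*layers for which $O(L^2\varepsilon^{-2})$ circuit runs and one $n_\phi\times n_\phi$ diagonalization return, with probability at least $0.99$, the value of $E_0(\phi)$ within $\varepsilon$ and a state (3) of energy at most $E_0(\phi)+\varepsilon$.*

*The current $I_{\rm var}$ of any family of states with this accuracy satisfies*

$$
\int_0^1|I_{\rm var}(\phi)-I(\phi)|\,d\phi\le8\pi\sqrt{N\varepsilon/L}. \tag{5}
$$

Taking $\varepsilon=\delta^2/L$ resolves the current with flux-averaged relative error $O(\delta)$. Some growth of the depth is unavoidable: Appendix A shows that local number-preserving circuits need depth linear in $L$.

Theorem 1 is proved in Appendix B with a convergent renormalization group on a space-time torus. The main difficulty is to keep the marginal couplings small over arbitrarily many scales. We show that their beta function is divisible by the square of the color-exchange coupling, which itself decreases under the flow.

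Cancellations of this kind have been derived from the exact solution of the Luttinger model [13] and from Ward identities [10, 14]. We follow Ref. [13] in comparing with a solvable model, but use a different observable: the dependence of its partition function on boundary twists. The loop cancellation of Dzyaloshinskii and Larkin [15] makes this dependence scale invariant, which rules out a drift of the couplings. Related multiscale control of finite-size corrections was developed for Ising models in Ref. [16].

## 4. Conclusion

We have given a VQE for SU($N$) Hubbard rings whose depth, sampling cost and training cost are all provably polynomial. It applies to a gapless model without using integrability, at a coupling independent of the size, and at every flux, including the level crossings. The same analysis establishes the weak-coupling metal at one fermion per site for $N\ge3$.

The threshold $u_0$ is small, and we have not estimated it. The Mott and beat phases and the strong-coupling flux fractionalization explored in Ref. [2] lie outside our theorems. We assume noiseless gates and claim no separation from classical algorithms. The optimal depth, which lies between linear and roughly quartic in $L$, remains open.

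## Appendix A. Further Results

### A.1. Proof of Corollary 2

The free Fermi sea occupies the momenta $2\pi(m+\tilde\phi)/L$ with $m=-\frac{M-1}2,\dots,\frac{M-1}2$. Hence

$$
E_0^0=-\frac{Nv\cos(2\pi\tilde\phi/L)}{\sin(\pi/L)}=\text{const}+\frac{2\pi Nv}{L}\tilde\phi^2+O(L^{-3}).
$$

Theorem 1, applied with a smaller tolerance $\delta'$, gives the energy statement in (a).

Since $\|\partial_\phi^2H\|\le8\pi^2N/L$, a state with current $I'$ and energy at most $E_0(\phi)+\varepsilon$ gives the variational bound

$$
E_0(\phi+y)\le E_0(\phi)+\varepsilon-I'y+4\pi^2Ny^2/L. \tag{A1}
$$

Taking $\varepsilon=0$ and $y=\pm\sqrt{\delta'}$ determines $LI(\phi)$ up to $O(\sqrt{\delta'})$ whenever $|\tilde\phi|\le\frac12-\sqrt{\delta'}$. This proves (a).

Measure one-particle energies from $-2\cos p$ in units of $2\pi v/L$. Up to $O(1/L)$, orbitals number $M-1$, $M$, $M+1$ and $M+2$ lie at

$$-\tfrac12-|\tilde\phi|,\quad-\tfrac12+|\tilde\phi|,\quad\tfrac12-|\tilde\phi|,\quad\tfrac12+|\tilde\phi|.$$

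If $n_\phi=1$, the free gap is $1-2|\tilde\phi|\ge1/(2N)$. Otherwise the $2^N$ input states have excitation energy at most $N(1-2|\tilde\phi|)<\frac12$, and all other states have excitation energy at least $1$. Theorem 1 now gives (b).

Every U($N$) multiplet contains a state whose color populations differ by at most one. The three energies in (c) are therefore covered by (4). The shifts cancel in the second difference, and the free second difference is $O(1/L)$. ∎

### A.2. A Lower Bound on the Depth

Consider circuits that start from an occupation-number state and use arbitrary number-preserving gates on pairs of neighboring sites of the ring. The following is a circuit version of the Lieb–Schultz–Mattis twist [17].

**Proposition 4.** *For any $U$ and $V$, the lowest energy reachable by such circuits of depth $d\le L/2-1$ is independent of $\phi$.*

*Proof.* Let $\vartheta=2\pi\phi/L$. Conjugation by $e^{-i\vartheta n_{j+1}}$ turns the term of $H(0)$ on the bond $(j,j+1)$ into that of $H(\phi)$. Conjugate every gate on that bond in the same way, for every $j$.

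The backward light cone of any term is an arc with at most $2d+1\le L-1$ bonds. Number its sites consecutively. On this arc all the conjugations are implemented by the single unitary $\exp(-i\vartheta\sum_jjn_j)$, which multiplies the initial state by a phase. So each term keeps its expectation value. The correspondence between circuits is invertible. ∎

By Corollary 2(a), at $\tilde\phi=0$ these circuits miss the ground-state energy by at least $(\pi Nv/2-\delta)/L$.

## Appendix B. Details on the Low-Energy Spectrum

### B.1. From Partition Functions to Levels

Let $\mu_0=-2\cos p$. On the full Fock space define

$$
Z=\operatorname{Tr}\exp\Big(-\beta H(\phi)+\sum_s\big[\beta(\mu_0+\mu')+i\theta_s\big]N_s\Big).
$$

Let $Z^0$ be its value at $U=V=\mu'=0$.

**Proposition 5.** *For admissible parameters with $u$ small enough, there are real $e,\mu'=O(u)$, independent of $\beta$, $\phi$ and $\theta$, such that for every $A\ge1$*

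$$|e^{\beta Le}Z/Z^0-1|\le C_Au$$

*whenever $L\ge L_A$, $L/A\le\beta\le AL$ and $|\theta_s|\le\pi-1/A$.*

*Proof of Theorem 1.* Suppose (4) fails along a sequence with $u\to0$ and $L\to\infty$. We may take the level index and the integers $N_s-M$ to be fixed. Let $\Omega$ be the lowest eigenvalue on Fock space of the free operator $H-\mu_0N_p$, where $N_p=\sum_sN_s$. Put

$$
y_n=L\big(E_n-(\mu_0+\mu')N_p-Le-\Omega\big),\qquad y_n^0=L(E_n^0-\mu_0N_p-\Omega).
$$

Each $y_n^0$ is bounded along the sequence.

Fix $\tau>0$ and set $\beta=\tau L$. At $\theta=0$, the product $e^{\beta\Omega}Z^0=\prod_k(1+e^{-\beta|2\cos k+\mu_0|})^N$ is bounded. By Proposition 5, so is $e^{\beta(\Omega+Le)}Z$. Both functions of $\theta$ are dominated by their values at zero, and their difference tends to zero on $(-\pi,\pi)^N$. Taking the Fourier coefficient of our sector gives

$$\sum_ne^{-\tau y_n}-\sum_ne^{-\tau y_n^0}\to0\qquad\text{for every }\tau>0.$$

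The bound at $\tau/2$ and the ordering of the levels give $e^{-\tau y_n}\le C_\tau(n+1)^{-2}$, and likewise for $y_n^0$. Pass to a subsequence on which all $y_n$ and $y_n^0$ converge in $(-\infty,\infty]$. By dominated convergence, the two limiting Dirichlet series agree for all $\tau>0$. Their exponents therefore agree with multiplicity. Thus $y_n-y_n^0\to0$ for every $n$, a contradiction. ∎

The rest of this appendix proves Proposition 5. We may assume $u>0$.

### B.2. The Tree Expansion

We use Grassmann fields $\psi_{\omega s}(x)$ and $\bar\psi_{\omega s}(x)$, with $x=(x_0,x_1)\in\mathbb R^2$ and chirality $\omega=\pm$. A *leg* $X$ specifies a position and all labels. An *interaction* is a family of antisymmetric kernels $F_m(X_1,\dots,X_m)$ with $m=2,4,\dots$. Constants are recorded separately. Define

$$
\|F\|_h=\sum_mh^m\sup_{X_1}\int|F_m|\,(1+\operatorname{diam})^3\,dX_2\cdots dX_m,
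$$

where diam is the diameter of the set of positions. Let $|F|_h$ be the same norm without the weight.

Covariances are diagonal in $\omega$ and $s$. We specify them by their symbols, with the convention $C(x)=\int e^{i(k_1x_1-k_0x_0)}\hat C(k)\,d^2k/(2\pi)^2$. The Gaussian expectation is $\mathbb E_C$, and $e^{\Delta_C}F=\mathbb E_CF(\psi+\cdot)$. We call $\gamma$ a *determinant bound* for $C$ if $|\det(t_{ij}C(X_i,X'_j))_{i,j\le r}|\le\gamma^{2r}$ whenever the $t_{ij}$ are inner products of two families of unit vectors.

We use three published facts.

1. **Gram bound** [18]. If $C(X,X')$ is an inner product of vectors of norm at most $\gamma$, then $\gamma$ is a determinant bound. In particular one may take $\gamma^2=\int|\hat C|\,d^2k/(2\pi)^2$, or the corresponding Riemann sum on a torus.
2. **Chronological bound** [19]. The same $\gamma$ works after such a Gram covariance is multiplied by $1_{x_0>x_0'}$. Determinant bounds add when covariances are added.
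3. **Brydges–Battle–Federbush formula** [18]. The $n$th cumulant of $F$ is a sum over trees on its $n$ vertices and over the legs forming the tree lines. Each term is a product of covariances on the tree lines, times a probability average of determinants of the above form in the other contracted legs.

Let $\Lambda$ be a rectangular torus with shorter side $\ell\ge1$. Each color may acquire a phase, or *twist*, around each cycle. The torus covariance $\Gamma$ is the sum of the translates of $C$ with these phases. For bounded, rapidly decreasing $C$, treating $|x|\le\ell/2$ and $|x|>\ell/2$ separately gives

$$|\Gamma(x)-C(x)|\le \text{const}\cdot\ell^{-3}(1+|x|)^3. \tag{B1}$$

Suppose an interaction on the plane conserves each color and is invariant under the periods of $\Lambda$. It then defines a functional on the torus, by integrating one leg over $\Lambda$ and the others over $\mathbb R^2$. In the tree formula, combine the sum over translates on each tree line with the integral over the attached subtree. This gives

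$$-\log\mathbb E_\Gamma\, e^{-F(\psi+\cdot)}=|\Lambda|w+W(\psi).$$

Here $W=W(F;C,\Gamma)$ is again an interaction on the plane. It is given by the tree formula with $C$ on the tree lines and $\Gamma$ in the determinants. Infinite volume corresponds to $\Gamma=C$.

**Lemma 6.** *Let $\gamma\ge1$ be a determinant bound for $C$ and $\Gamma$. Let $\alpha=\max_\omega\int|C_\omega(x)|(1+|x|)^3dx$ and $h'=h-4\gamma-2\ge1$. The terms of order $n$ in $F$ satisfy*

$$\|W^{(n)}\|_{h'}+|w^{(n)}|\le(2\alpha)^{n-1}\|F\|_h^n,$$

*and the same holds for the unweighted norms. If $|\Gamma-C|\le\epsilon(1+|x|)^3$, then replacing $\Gamma$ by $C$ changes these terms by at most $\epsilon(2\alpha)^{n-1}\|F\|_h^n$ in the unweighted norm.*

*Proof.* The weight of all the points in a tree term is at most the product of the weights of its vertices and tree lines. Bound the determinant by $\gamma$ per leg, and integrate from the leaves to the fixed leg.

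For $n\ge2$ there are $(n-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$. A vertex with $m$ legs supplies its $d$ tree legs in $d!\binom md$ ways. Each remaining leg is external or lies in the determinant. After division by $n!$, each vertex contributes at most

$$\sum_dd\binom md(h'+\gamma)^{m-d}\le(h'+\gamma+2)^m.$$

For $n=1$ the factor is $(h'+\gamma)^m$. This proves the first claim.

For the second, interpolate linearly between $C$ and $\Gamma$. By the cofactor expansion, the derivative of a determinant of size $r$ is at most $r^2\epsilon(1+\operatorname{diam})^3(2\gamma)^{2r-2}$. Since $r^2\le4^r$, the previous count applies with $4\gamma$ in place of $\gamma$. ∎

In particular, $W$ and $w$ are analytic for $2\alpha\|F\|_h<1$. Also $\|e^{\pm\Delta_C}F\|_{h-\gamma}\le\|F\|_h$, and likewise without weights.

### B.3. The Renormalization Map

Fix a smooth radial function $0\le\chi\le1$ that equals one for $|k|\le1$ and zero for $|k|\ge2$. Let $K$ have symbol $\chi(k/2)$. Convolving each leg with $K$, which we call *smoothing*, does not change a functional of fields with momenta in $\operatorname{supp}\chi$.

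For $0\le a\le a_0:=\eta/20$, define

$$
D^a_\omega(k)=-ik_0+\frac{2\cos p-2\cos(\omega p+ak_1)}{av},\qquad G^a=\frac{\chi}{D^a}.
$$

Thus $D_\omega^0=-ik_0+\omega k_1$. Since $v\ge\eta$, we have $|D^a|\ge|k|/2$ on $\operatorname{supp}\chi$, even for complex $|a|\le2a_0$.

**Symmetries.** Let $\mathcal S_a$ be the space of interactions of finite norm whose legs have momenta $|k|\le4$ and which are invariant under:

- U($N$) and time translations;
- the reflection $x_1\to-x_1$, $\omega\to-\omega$;
- the translation $x_1\to x_1+a$ combined with $\psi_\omega\to e^{i\omega p}\psi_\omega$.

The total spatial momentum of a kernel with $m\le4$ lies in $(2pn+2\pi\mathbb Z)/a$, where $|n|\le2$ counts the fermions that change chirality. Its modulus is also at most $16$. By (2), both $n$ and this momentum vanish. So the kernels with $m\le4$ are translation invariant and conserve each chirality. Umklapp terms with six or more legs are allowed.

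Let $\mathcal S_0\subset\mathcal S_a$ be the subspace that is also invariant under all translations, under separate phases of the two chiralities, and under the inversion $(\psi,\bar\psi)(x)\to i(\psi,\bar\psi)(-x)$.

**Local terms.** Expand the quadratic kernel to first order, and the quartic kernel to zeroth order, about zero momentum. By the symmetries, the result is a combination of the following terms, where $\rho_\omega=\sum_s\bar\psi_{\omega s}\psi_{\omega s}$ and all legs are smoothed:

$$
\begin{aligned}
O_\nu&=\int(\rho_++\rho_-),& O_z^a&=(\bar\psi,D^a\psi),& O_1&=(\bar\psi,\omega k_1\psi),\\
O_2&=\int\rho_+\rho_-,& O_3&=\int(\rho_+^2+\rho_-^2),& O_4&=\frac{O_2}N-\sum_{s,s'}\int\bar\psi_{+s}\psi_{+s'}\bar\psi_{-s'}\psi_{-s}.
\end{aligned}
$$

Call the coefficients $\nu(F)$, $z(F)$ and $g(F)\in\mathbb C^4$. The last component of $g$ is the color-exchange coupling, denoted $\sigma$. Let $\mathcal I=\{F:\nu(F)=0,\ g(F)=0\}$. Inversion symmetry forces $\nu=0$ on $\mathcal S_0$.

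**One step.** Write ${:}F{:}=e^{-\Delta_{G^a}}F$. For a large number $b$, let $S$ be the substitution $\psi(x)\to b^{-1/2}\psi(x/b)$ followed by smoothing.

Absorbing $e^{-zO_z^a}$ into the Gaussian measure on a torus produces the factor $\prod_{k,\omega,s}(1+z\chi(k))$ and the covariance

$$
\frac{\chi}{(1+z\chi)D^a}=\frac{\chi(bk)}{(1+z)D^a}+\hat C_z.
$$

This defines $\hat C_z$, which is smooth and supported in $1/b\le|k|\le2$. We integrate out $C_z$ and rescale the remaining covariance to $G^{a/b}$. In infinite volume, with $z=z(F)$, the resulting map is

$$
\mathcal R_a(F)=e^{\Delta_{G^{a/b}}}\,S\Big[W\big({:}F{:}-zO^a_z;C_z,C_z\big)\big((1+z)^{-1/2}\psi\big)\Big]. \tag{B2}
$$

For $|z|\le1/10$ we have $|\hat C_z|\le c/(|k|+1/b)$. So one determinant bound $\gamma\ge1$, independent of $b$, serves for $G^a$, for $C_z$, and for the periodizations of $C_z$ with $\ell\ge b$. We fix $h=20\gamma$ and drop it from the norms. We then fix $b$ large, and finally take $u$ small.

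**Lemma 7.** *The map $\mathcal R_a:\mathcal S_a\to\mathcal S_{a/b}$ is analytic and bounded on a ball about zero, uniformly in $a$ and $p$. Its linear part $\mathcal L_a$ satisfies*

$$\mathcal L_aO_\nu=bO_\nu,\qquad\mathcal L_aO_i=O_i,\qquad\mathcal L_a\mathcal I\subset\mathcal I,\qquad\|\mathcal L_a|_{\mathcal I}\|\le\tfrac14.$$

*For small $F\in\mathcal S_0$, we have $\|\mathcal R_a(F)-\mathcal R_0(F)\|\le Ca(|z(F)|+\|F\|^2)$.*

*Proof.* By Lemma 6, the bracket in (B2) is analytic with values in the norm of radius $h/2$. Rescaling multiplies the norm of an $m$-leg kernel by at most $b^{2-m/2}$, and smoothing costs a fixed constant per leg. For large $b$, the map $S$ from radius $h/2$ to radius $2h$ therefore has norm at most $cb$, and at most $c/b$ on kernels with $m\ge6$. Here $c$ is independent of $b$. This proves analyticity. Every operation respects the symmetries.

At first order the contractions in (B2) cancel, leaving $\mathcal L_aF=S(F-z(F)O^a_z)$. This gives the two eigenvalue equations and the invariance of $\mathcal I$.

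For $F\in\mathcal I$, the quartic kernel of $F-zO^a_z$ has zero integral, and its quadratic kernel has vanishing moments of orders zero and one. In the smoothing we may therefore subtract the corresponding Taylor polynomials in the relative positions $y$. In the weighted $L^1$ norm,

$$
\begin{aligned}
\|K(\cdot-y/b)-K\|&\le cb^{-1}(1+|y|)^3,\\
\|K(\cdot-y/b)-K+b^{-1}y\cdot\nabla K\|&\le cb^{-2}(1+|y|)^3.
\end{aligned}
$$

These follow from Taylor's theorem for $|y|\le b$ and from the triangle inequality otherwise. The first holds equally for a product of kernels $K$. Both the quartic and the quadratic part thus contract by $c/b$, so $\|\mathcal L_a|_{\mathcal I}\|\le1/4$ for large $b$.

The last claim follows from the formula for $\mathcal L_a$ and from Cauchy's estimate in $a$ for the nonlinear part. ∎

By the implicit function theorem there is an analytic map $r(g)=O(|g|^2)$ into $\mathcal I\cap\mathcal S_0$ such that $F_*(g)=g\cdot O+r(g)$ satisfies

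$$\mathcal R_0(F_*(g))=F_*(g)+B(g)\cdot O. \tag{B3}$$

This defines the *beta function* $B(g)=O(|g|^2)$, which is analytic near zero.

### B.4. The Initial Condition

A gauge transformation turns the flux into a spatial twist, and $\theta$ changes the temporal twist. As a power series in $(U,V,\mu')$, the ratio $Z/Z^0$ is the usual Gaussian expectation on the lattice with continuous time. Its covariance is the twisted periodization of the one with symbol $(-ik_0'-2\cos k_1'-\mu_0)^{-1}$, taken at time $0^-$ for equal times.

Assign to time $t$ and site $j$ the point $x=(a_0vt,a_0j)$, and write

$$c_{j,s}(t)=c^{\rm uv}_{j,s}(t)+\sqrt{a_0}\sum_\omega e^{i\omega pj}\psi_{\omega s}(x),$$

where $\psi$ has covariance $G^{a_0}$. The two chiralities have the same twist because $e^{2ipL}=1$.

The remaining covariance $C^{\rm uv}$ has a smooth symbol and decreases rapidly. Its symbol differs from $(1-ik_0')^{-1}$ by a function bounded by $C/(1+k_0'^2)$, to which the Gram bound applies. The symbol $(1-ik_0')^{-1}$ gives $\delta_{jj'}1_{t>t'}e^{-|t-t'|}$, to which the chronological bound applies. Periodizing this term adds a bounded multiple of $\delta_{jj'}e^{-t}e^{t'-\beta}$ for $t,t'\in[0,\beta)$, which is again of Gram form. So $C^{\rm uv}$ and its periodizations have a uniform determinant bound.

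Lemma 6 applies on $\mathbb R\times\mathbb Z$, with total variation norms for kernels containing delta functions. The input is a polynomial, so any radius is allowed. Integrating out $c^{\rm uv}$ and smoothing gives

$$
\frac Z{Z^0}=e^{-\beta L(e_{\rm uv}+O(u\ell^{-3}))}\,\mathbb E^\Lambda_{G^{a_0}}e^{-{:}F_0^\Lambda{:}},\qquad|F_0^\Lambda-F_0|\le Cu\ell^{-3}, \tag{B4}
$$

for $\mu'=O(u)$. Here $\Lambda$ has sides $a_0v\beta$ and $a_0L$. The infinite-volume quantities $e_{\rm uv}$ and $F_0\in\mathcal S_{a_0}$ are $O(u)$.

The last expectation is a finite Berezin integral. Both sides are therefore analytic on a fixed polydisc in $(U,V,\mu')$, and the identity of power series is an identity of functions.

The backscattering term of (1) is $v^{-1}(U+2V\cos2p)\sum_{s,s'}\int\bar\psi_{+s}\psi_{-s}\bar\psi_{-s'}\psi_{+s'}$. Reordering its fields gives

$$
\sigma(F_0)=\frac{U+2V\cos2p}{v}+O(u^2)\ge\frac{\eta u}4,\qquad\nu(F_0)=-\frac{\mu'}{a_0v}+O(u+\mu'^2). \tag{B5}
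$$

The lattice kernels are real. Hence $F_0$ is invariant under complex conjugation combined with $\omega\to-\omega$. The map $\mathcal R_a$ preserves this property, so the local coefficients and infinite-volume constants along its flow are real.

### B.5. Finite-Size Corrections

Let $F_{j+1}=\mathcal R_{a_j}(F_j)$, and let $a_j$, $\Lambda_j$ and $\ell_j$ be $a_0$, $\Lambda$ and $\ell$ scaled by $b^{-j}$. Suppose $\|F_j\|\le\epsilon$ for all $j$, with $\epsilon$ small.

Define $F^\Lambda_{j+1}$ from $F_j^\Lambda$ by (B2), using the torus covariance in the determinants and the infinite-volume value $z_j=z(F_j)$. This is an exact integration step on $\Lambda_j$. In the unweighted norm its Lipschitz constant is at most $cb+O(\epsilon)\le b^2$. By Lemma 6 and (B1), the differences $d_j=|F_j^\Lambda-F_j|$ obey

$$d_{j+1}\le b^2d_j+C\|F_j\|\,\ell_j^{-3}. \tag{B6}$$

Since $\ell_j^{-3}$ grows by $b^3$ per step, $d_0=O(\epsilon\ell^{-3})$ implies $d_j=O(\epsilon\ell_j^{-3})$ as long as $\ell_j\ge b$.

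By Lemma 6, the constant $w$ produced at step $j$ is within $O(\epsilon\ell_j^{-3})$ of its infinite-volume value. By Poisson summation, the same holds for $|\Lambda_j|^{-1}\sum_k\log(1+z_j\chi(k))$. Hence, if $\ell_J\ge b$,

$$
\mathbb E^{\Lambda}_{G^{a_0}}e^{-{:}F_0^\Lambda{:}}=\exp\Big(-\sum_{j<J}|\Lambda_j|\big(e_j+O(\epsilon\ell_j^{-3})\big)\Big)\,\mathbb E^{\Lambda_J}_{G^{a_J}}e^{-{:}F_J^\Lambda{:}}, \tag{B7}
$$

where $e_j=O(\epsilon)$ is independent of the torus and its twists. The same statements hold with all $a_j=0$.

### B.6. The Beta Function

**Lemma 8.** *We have $B(g)=\sigma^2\tilde B(g)$ with $\tilde B$ analytic. The last component of $\tilde B(0)$ is $-\kappa_0$, where $\kappa_0=N\ln b/(2\pi)$.*

*Proof.* We set $a=0$ and use square tori of side $\ell$. The momenta of color $s$ lie in $(2\pi\mathbb Z^2+\theta_s)/\ell$, where now $\theta_s\in\mathbb R^2\setminus2\pi\mathbb Z^2$. The *twist difference* of a quantity is the difference of its values at two fixed choices of $\theta$.

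*Step 1: lattice sums.* Let $f$ be smooth away from zero and homogeneous of degree $0$, $-1$ or $-2$, and let $n\ge1$. Consider

$$\sum_{k\in2\pi\mathbb Z^2+\theta_s}\chi(k/R)^nf(k).$$

Separate the finite sum $\sum\chi(k)f(k)$. The third derivatives of the remaining summand converge in $L^1$ as $R\to\infty$. By Poisson summation, the remaining sum, minus a constant independent of $\theta_s$, converges to a continuous function of $\theta_s$. That constant is zero if $f$ has zero angular mean.

The angular mean vanishes for $f=D^{-1}$ and $f=D^{-2}$ whenever $D=-ik_0+ck_1$ with $\operatorname{Re}c\ne0$. The first function is odd. On the unit circle, the second is proportional to the angular derivative of $k_1/D$.

*Step 2: a solvable model.* Let $D=D^0+\lambda_1\omega k_1$ and take the covariance $G_R=\chi(k/R)/D$. Define $Q$ from the unsmoothed expression $\lambda_2O_2+\lambda_3O_3+\lambda_4O_4$ by placing the two bilinears of each term at different points, joined by the kernel $\check\chi$ with symbol $\chi$.

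In Steps 2–4 we use formal power series in $\lambda$ **modulo $\lambda_4^2$**. We claim that each coefficient of the twist difference of $\log\mathbb E_{G_R}e^{-Q}$ has a limit as $R\to\infty$ that is independent of $\ell$.

At first order in $\lambda_4$, the terms of $O_4$ with $s\ne s'$ have zero expectation. So $Q$ can be treated as a quadratic form in the densities $\bar\psi_{\omega s}\psi_{\omega s}$, and

$$
\mathbb E_{G_R}e^{-Q}=e^{-Q(\partial/\partial A)}\prod_{\omega,s}\det(1-G_RA_{\omega s})\Big|_{A=0}.
$$

Only finitely many Fourier modes of the periodic fields $A_{\omega s}$ occur. Let $\bar A$ be the mean of $A$. We evaluate the traces in $\log\det(1-G_RA)=-\sum_m\operatorname{Tr}(G_RA)^m/m$.

For $m\ge3$, the trace tends to $\operatorname{Tr}(D^{-1}A)^m$, since $G_R\to D^{-1}$ in the Schatten 3-norm. Choose a trigonometric polynomial $f$ with $Df=A-\bar A$. For all $\zeta\in\mathbb C$,

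$$1-\zeta D^{-1}A=(D^{-1}e^{\zeta f}D)\,(1-\zeta D^{-1}\bar A)\,e^{-\zeta f}.$$

The outer factors are bounded, invertible and analytic in $\zeta$. Such factors preserve the points of non-invertibility and their algebraic multiplicities [20]. So $D^{-1}A$ and $D^{-1}\bar A$ have the same nonzero eigenvalues. By Lidskii's theorem, the limiting trace is $(\ell\bar A)^m\sum_{k\in2\pi\mathbb Z^2+\theta_s}D(k)^{-m}$.

For $m=1,2$, Step 1 shows that the zero mode likewise contributes $(\ell\bar A)^m$ times a function of the twist. A nonzero mode $k'$ enters only at $m=2$, through

$$
\sum_k\frac{\chi(\frac kR)\chi(\frac{k+k'}R)}{D(k)D(k+k')}=\frac1{D(k')}\sum_k\frac{\chi(\frac kR)\big[\chi(\frac{k+k'}R)-\chi(\frac{k-k'}R)\big]}{D(k)}.
$$

The right side is a Riemann sum in $k/R$, and its limit does not depend on the twist.

The limiting expectation thus factors into a twist-independent part and a zero-mode part. The zero-mode part of $Q(\partial/\partial A)$ is a combination of operators $\ell^{-2}\partial^2/\partial\bar A\,\partial\bar A'$. In the variables $\ell\bar A$ these do not involve $\ell$. This proves the claim.

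*Step 3: its effective interaction.* Write $G_R=\chi/(D^0+\lambda_1\chi\,\omega k_1)+\hat C$ and integrate out $C$, obtaining $w$ and $W$. Define ${:}F_0^\Lambda{:}$ as $\lambda_1O_1$ plus the smoothed $W$. Then

$$
\log\mathbb E_{G^0}e^{-{:}F_0^\Lambda{:}}=|\Lambda|w+\log\mathbb E_{G_R}e^{-Q}+\sum_{k,\omega,s}\log\Big(1+\frac{\lambda_1\chi\,\omega k_1}{D^0}\Big). \tag{B8}
$$

We claim the following for each coefficient, uniformly in $R$. The infinite-volume interaction $F_0$ is bounded in $\mathcal S_0$. Both $F_0^\Lambda$, in the unweighted norm, and $w$ are within $O(\ell^{-3})$ of their infinite-volume values.

The symbol $\hat C$ is odd and vanishes near zero, and its derivatives of order $n$ are $O((1+|k|)^{-1-n})$. A dyadic decomposition gives $|C(x)|\le c|x|^{-1}(1+|x|)^{-10}$. This is uniform in $R$ and in small complex $\lambda_1$.

At each order, $W$ is a finite sum of graphs in which fermion chains and loops are joined by $\check\chi$-lines. Since $\check\chi=K*\check\chi*K$, we may smooth every vertex. We bound the pieces in weighted $L^1$.

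- A chain is bounded by a product of norms of $C$.
- A loop with $m\ge3$ vertices is bounded by Young's inequality, since $(1+|x|)^3C\in L^{m/(m-1)}$.
- A loop with one vertex vanishes, because $C$ is odd.
- A loop with two vertices is $\int C(x)C(-x)(K*K)(y-x)\,dx$. Subtracting $(K*K)(y)$ from the last factor gives a uniformly integrable expression. The subtracted term is proportional to $\int\hat C^2$, which is bounded because $D^{-2}$ has zero angular mean.

Now integrate along a spanning tree of $\check\chi$-lines and bound the other $\check\chi$-lines by their supremum. This proves boundedness. The symmetries of $\mathcal S_0$ hold by construction.

On the torus, only the $\check\chi$-lines outside the tree and one line in each fermion loop remain periodized. The former are controlled by (B1). The latter add at most $\sum_{n\in\mathbb Z^2\setminus0}|C|^{*m}(\ell n)=O(\ell^{-3})$ to a loop with $m$ vertices. This proves the claim.

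Together with Steps 1 and 2, this shows that each coefficient of the twist difference of (B8) has a $\limsup$ in modulus, as $R\to\infty$, that is bounded uniformly in $\ell$.

Finally, $g(F_0)=P\lambda+O(\lambda^2)$, where the matrix $P$ only adds a multiple of $\lambda_3$ to $\lambda_1$. That term comes from the exchange self-energy and is independent of $R\ge6$. In particular $P$ is invertible.

*Step 4: a nonzero beta function causes growth.* Suppose the part of $B$ of degree at most one in $\sigma$ is nonzero. Let $B_q$ be its lowest homogeneous term, of degree $q\ge2$. Iterate $\mathcal R_0$ on the interaction of Step 3, and write $F_j=F_*(g_j)+Y_j$ with $Y_j\in\mathcal I$. By (B3),

$$
\begin{aligned}
g_{j+1}&=g_j+B(g_j)+\Phi(g_j,Y_j),\\
Y_{j+1}&=\mathcal L_0Y_j+r(g_j)-r(g_{j+1})+\Phi'(g_j,Y_j).
\end{aligned}
$$

The analytic maps $\Phi$ and $\Phi'$ have no linear terms and vanish at $Y=0$.

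At $\lambda_4=0$ the model has a separate U($N$) symmetry for each chirality, which forces $\sigma_j=0$. So $\sigma_j$ is divisible by $\lambda_4$, and the terms of $B$ containing $\sigma^2$ drop out.

Denote by $[n]$ the part of order $n$ in $\lambda$. The difference $r(g_j)-r(g_{j+1})$ at order $n$ involves only increments of lower order, and $\|\mathcal L_0|_{\mathcal I}\|\le1/4$. Induction on $n\le q$ therefore gives, uniformly in $R$,

$$Y_j^{[n]}=O(2^{-j}),\qquad(g_{j+1}-g_j)^{[n]}=\delta_{nq}B_q(P\lambda)+O(2^{-j}).$$

Thus $F_j^{[n]}$ is bounded for $n<q$, while $F_j^{[q]}=jB_q(P\lambda)\cdot O+O(1)$.

Take $\ell=b^J\ell_*$ with $\ell_*\ge b$. For Taylor coefficients of order $n\le q$, (B6) becomes

$$d_{j+1}^{[n]}\le b^2d_j^{[n]}+C\sum_{n'<n}d_j^{[n']}+C\big(1+\|F_j^{[n]}\|\big)\ell_j^{-3}.$$

So $d_j^{[n]}=O(\ell_j^{-3})$ for $n<q$, and $d_j^{[q]}=O(J\ell_j^{-3})$. At order $q$, the errors in the exponent of (B7) sum to $O(J/\ell_*)$. The expectation of ${:}(F_J^\Lambda-F_J)^{[q]}{:}$ is also $O(J/\ell_*)$, because it has at most $4q$ legs and the torus covariance is bounded uniformly in $\ell_*$ at fixed twist.

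The twist difference of (B8) at order $q$ is therefore

$$-J\times\big(\text{twist difference of }\mathbb E^{\Lambda_J}_{G^0}[B_q(P\lambda)\cdot O]\big)+O(J/\ell_*)+O_{\ell_*}(1).$$

By Step 3, this is bounded uniformly in $J$ once $R\to\infty$. Divide by $J$, let $J\to\infty$, and then let $\ell_*\to\infty$. We conclude that every twist difference of $\mathbb E_{G^0}[B_q(P\lambda)\cdot O]$ tends to zero on large tori.

*Step 5: twists detect all four couplings.* Let

$$\xi_{\omega s}=\lim_{\ell\to\infty}\sum_{k\in2\pi\mathbb Z^2+\theta_s}\frac{\chi(k/\ell)}{D^0_\omega(k)}.$$

By Wick's rule, the limiting expectations are

$$
\langle O_2\rangle=\sum_{s,s'}\xi_{+s}\xi_{-s'},\qquad\langle O_3\rangle=\sum_{\omega}\sum_{s\ne s'}\xi_{\omega s}\xi_{\omega s'},\qquad\langle O_4\rangle=\frac{\langle O_2\rangle}N-\sum_s\xi_{+s}\xi_{-s}.
$$

Near $\theta=0$, Step 1 gives $\xi_{\omega s}=1/D_\omega^0(\theta_s)+O(1)$. After subtraction of a twist-independent constant, it also gives

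$$\langle O_1\rangle=-2\sum_s\theta_{s,1}^2/|\theta_s|^2+\text{a continuous function}.$$

Suppose $\sum_ic_i\langle O_i\rangle$ is constant. Replace $\theta$ by $t\theta$ and let $t\to0$. Put $\zeta_s=1/D_+^0(\theta_s)$, so that $1/D_-^0(\theta_s)=-\bar\zeta_s$. The coefficient of $t^{-2}$ is

$$-\Big(c_2+\frac{c_4}N\Big)\Big|\sum_s\zeta_s\Big|^2+2c_3\operatorname{Re}\sum_{s\ne s'}\zeta_s\zeta_{s'}+c_4\sum_s|\zeta_s|^2.$$

It must vanish for all nonzero complex $\zeta_s$. Since $N\ge2$, this forces $c_2=c_3=c_4=0$. Then $c_1=0$ as well, because the limit of $\langle O_1\rangle$ at $\theta=0$ depends on the direction.

Step 4 now gives $B_q=0$, a contradiction. Since $B$ is analytic, it is divisible by $\sigma^2$.

*Step 6: the sign.* This is the standard one-loop computation [21]. Write $O_4=\sum_\alpha\int(\bar\psi_+T_\alpha\psi_+)(\bar\psi_-T'_\alpha\psi_-)$. Then $\sum_\alpha T_\alpha\otimes T'_\alpha=1/N-\Pi$, where $\Pi$ exchanges the two colors.

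For $F=\sigma O_4$, the quartic term of (B2) at second order has two vertices joined by two lines. It equals $-\frac12$ times the difference between the graphs with covariance $\chi(k)/D^0$ and those with covariance $\chi(bk)/D^0$.

At zero external momentum, two lines of equal chirality give zero by angular integration. Two lines of opposite chirality give the integral

$$\int\frac{d^2k}{(2\pi)^2}\,\frac{\chi(k)^2-\chi(bk)^2}{D_+^0(k)D_-^0(-k)}=\frac{\ln b}{2\pi},$$

since the denominator is $|k|^2$. The covariance is odd, so the two orientations of each line combine into a commutator. The color factor is

$$\sum_{\alpha,\alpha'}[T_\alpha,T_{\alpha'}]\otimes[T'_\alpha,T'_{\alpha'}]=2-2N\Pi=2N(1/N-\Pi).$$

The resulting term is $-\kappa_0\sigma^2O_4$. ∎

### B.7. The Flow and the Proof of Proposition 5

Return to the interaction $F_0$ of Section B.4. Write

$$F_j=\nu_jO_\nu+F_*(g_j)+Y_j,\qquad Y_j\in\mathcal I,\qquad m_j=2^{-j}u+\sigma_j^2.$$

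By (B5), we can choose $A_1$ so that at $\mu'=\pm A_1u$ the values of $\nu_0$ have opposite signs and modulus larger than $m_0$. Choose $A_2$ so that $\|Y_0\|\le A_2u$ for $|\mu'|\le A_1u$.

**The marginal and irrelevant terms.** We claim that, as long as $|\nu_i|\le m_i$ for all $i<j$,

$$\|Y_j\|\le A_2m_j,\qquad|g_j|\le u^{3/4},\qquad\sigma_j\ge0.9^j\sigma_0. \tag{B9}$$

This holds at $j=0$. Assume it holds up to $j$, and that $|\nu_j|\le m_j$. Compare $\mathcal R_{a_j}(F_j)$ with $\mathcal R_0(F_*(g_j))+b\nu_jO_\nu+\mathcal L_{a_j}Y_j$. By Lemma 7 the error is $O(a_j|g_j|^2+u^{3/4}m_j)=O(u^{1/2}m_j)$. Lemma 8 then gives

$$
\begin{aligned}
\nu_{j+1}&=b\nu_j+O(u^{1/2}m_j),\\
g_{j+1}&=g_j+O(m_j),\\
\sigma_{j+1}&=\sigma_j-\kappa_0\sigma_j^2+O(u^{1/2}m_j),\\
\|Y_{j+1}\|&\le\tfrac14\|Y_j\|+O(u^{1/2}m_j).
\end{aligned}
$$

By (B5) and (B9), $m_j\le C\sigma_j$. So $|\sigma_{j+1}/\sigma_j-1|\le0.1$ for small $u$, and $m_j/2\le m_{j+1}\le2m_j$. This proves the first and third bounds in (B9) at $j+1$.

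We also have $\sigma_{i+1}\le\sigma_i-\frac12\kappa_0\sigma_i^2+Cu^{3/2}2^{-i}$ for $i\le j$. Summing and using $\sigma_{j+1}>0$ gives $\sum_{i\le j}\sigma_i^2\le Cu$. Hence $|g_{j+1}|\le|g_0|+C\sum_{i\le j}m_i\le C'u$, with $C'$ independent of $j$. This closes the induction.

**The chemical potential.** Consider the values of $\mu'$ for which $|\nu_j|\le m_j$ eventually fails, and split them according to the sign of $\nu_j$ at the first failure. Both sets are open. Indeed, the flow is continuous in $\mu'$, and an equality $\nu_j=\pm m_j$ forces a failure with the same sign at the next step.

The two sets are disjoint, and each contains an endpoint of $[-A_1u,A_1u]$. By connectedness, some $\mu'$ belongs to neither. For this value, $\|F_j\|\le Cu$ for all $j$.

**The last scale.** Insert (B7) into (B4), with $J$ chosen so that $b\le\ell_J<b^2$. Define

$$e=e_{\rm uv}+a_0^2v\sum_{j\ge0}b^{-2j}e_j.$$

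The aspect ratio of $\Lambda$ is bounded in terms of $A$, so the finite-size errors sum to at most $C_Au\sum_{j\le J}\ell_j^{-1}=O_A(u)$. The terms with $j\ge J$ contribute $O(u|\Lambda_J|)=O_A(u)$ to $\beta Le$.

The final expectation involves $O_A(1)$ Grassmann variables. Their covariances are bounded, because $|\theta_s|\le\pi-1/A$ keeps every frequency away from zero. Since $|F_J^\Lambda|\le Cu$, this expectation equals $1+O_A(u)$. This proves Proposition 5, and with it Theorem 1. ∎

## Appendix C. VQE Implementation

This appendix proves Theorem 3.

### C.1. Circuit Complexity

For each color, the choice between orbitals $M$ and $M+1$ is a logical qubit stored in two physical qubits. The $i$SWAP and $R_z$ gates give arbitrary logical one-qubit rotations, and controlled-$R_z$ gates entangle the logical qubits. So any $x$ can be loaded with a number of gates that depends only on $N$. A network of Givens rotations of depth $O(L)$ then maps site modes to the free orbitals [22].

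Let $H(\tau)$ be (1) with couplings $f(\tau)U$ and $f(\tau)V$. Here $f$ is a fixed smooth function that increases from $0$ to $1$ on $[0,1]$, with all derivatives vanishing at the endpoints. The whole path is admissible. Let $P(\tau)$ project onto the lowest $n_\phi$ levels, so that the range of $P(0)$ is spanned by the input states. By Corollary 2(b), these levels are enclosed by a contour of length $O(1/L)$ at distance at least $c/L$ from the spectrum.

We use Nenciu's expansion [23]. Let $\mathsf R=(H-\zeta)^{-1}$, $P_0=P$ and $\Sigma_m=\sum_{l=1}^{m-1}P_lP_{m-l}$, and define

$$P_m=\frac1{2\pi}\oint\mathsf R\,[P,\dot P_{m-1}]\,\mathsf R\,d\zeta+\Sigma_m-2P\Sigma_mP.$$

These operators satisfy $i\dot P_m=[H,P_{m+1}]$, and they vanish at both endpoints for $m\ge1$. Applying Duhamel's formula to $\sum_{l\le m}T^{-l}P_l$ shows that the evolution $\mathcal U$ along the path in time $T$ obeys

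$$\|\mathcal UP(0)\mathcal U^\dagger-P(1)\|\le T^{-m}\sup_\tau\|\dot P_m\|.$$

The resolvent and the derivatives of $H$ are all $O(L)$, so each derivative costs a factor $O(L^2)$. Induction gives $\|\partial_\tau^lP_m\|=O(L^{3m+2l})$. The adiabatic error is therefore $O(L^2(L^3/T)^m)$. It is at most $\epsilon_1$ for $T=O(L^3(L^2/\epsilon_1)^{1/m})$.

For smooth summands of norm $O(L)$ whose time derivatives are $O(L)$, the time-dependent Suzuki formula of order $2m$ uses $O_m(1)$ exponentials per step and has error $O_m((L\Delta t)^{2m+1})$ on a step $\Delta t$ [24]. It gives an explicit circuit $\mathcal W$ with $\|\mathcal W-\mathcal U\|\le\epsilon_1$ and $O(LT(LT/\epsilon_1)^{1/2m})$ layers.

It follows that $\|\mathcal WP(0)\mathcal W^\dagger-P(1)\|\le3\epsilon_1$. Some state of the form (3) thus has squared overlap at least $1-9\epsilon_1^2$ with a ground state. Its energy is at most $E_0+18\epsilon_1^2\|H\|$, which is at most $E_0+\varepsilon/2$ if $\epsilon_1^2=c\varepsilon/L$. Choosing $m$ large in terms of $\kappa$ gives $O(L^{4+\kappa}\varepsilon^{-\kappa})$ layers.

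### C.2. Measurement

Each $H_r$ is a sum of commuting terms and can be measured in one setting, as in Ref. [2]. The outcomes are $O(L)$. By Hoeffding's inequality, $O(L^2\varepsilon^{-2})$ runs determine the energy of a state to any fixed fraction of $\varepsilon$, with any fixed confidence. The current is a sum of bond operators with total norm $O(1)$ and is measured in the same way.

To prove (5), apply (A1) with $\pm y$, where $y>0$. Both $I$ and $I_{\rm var}$ then lie in one interval of length

$$\frac{2E_0(\phi)-E_0(\phi+y)-E_0(\phi-y)}{y}+\frac{2\varepsilon}y+\frac{8\pi^2Ny}L.$$

The first term integrates to zero over a period of $E_0$. Minimizing the other two over $y$ gives (5).

### C.3. Classical Optimization

The cost function is the quadratic form $x^\dagger\mathsf Hx$, where $\mathsf H_{\alpha\alpha'}=\langle\alpha|\mathcal W^\dagger H\mathcal W|\alpha'\rangle$. This matrix is determined by $n_\phi^2\le4^N$ energies, those of the inputs $|\alpha\rangle$, $(|\alpha\rangle+|\alpha'\rangle)/\sqrt2$ and $(|\alpha\rangle+i|\alpha'\rangle)/\sqrt2$.

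With $O(L^2\varepsilon^{-2})$ runs we obtain $\mathsf H$ within $\varepsilon/4$ in operator norm, with probability at least $0.99$. The lowest eigenvalue of the estimate is then within $\varepsilon$ of $E_0$. Its eigenvector has true energy within $\varepsilon/2$ of the variational minimum, and hence at most $E_0+\varepsilon$. This completes the proof of Theorem 3. ∎
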